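# Hölder stability of periodic solutions of the complex modified Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be any periodic $L^2$ function. We prove that a solution of the focusing complex modified Korteweg–de Vries equation which starts $\delta$-close to $\varphi$ stays $O(\delta^{1/J})$-close to the isospectral set of $\varphi$ for all time. Here $J$ is the size of the largest Jordan block of the Lax operator. For dnoidal and cnoidal waves we obtain orbital stability in $L^2$ and $H^1$, including on the boundary of the stability region, with the optimal exponents $1$, $\frac12$ and $\frac13$.

## 1. Introduction

This paper concerns complex-valued, $T$-periodic solutions of
$$u_t+6|u|^2u_x+u_{xxx}=0. \tag{1.1}$$
Among them are the traveling waves
$$u=e^{i\omega(x+(3a+\omega^2)t)}\,r\big(x+(a+3\omega^2)t\big),\qquad r''+2r^3+ar=0, \tag{1.2}$$
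with $r$ real and periodic. Hakkaev, Iliev and Kirchev [5] proved that the dnoidal waves, for which $r$ has no zeros, are orbitally stable in $H^1$ under perturbations with the period of $r$. They left open the cnoidal waves, for which $r$ changes sign.

Later work has relied on integrability. Sun [13] treated the defocusing equation. Deconinck and Upsal [1] proved subharmonic orbital stability of the spectrally stable elliptic solutions of the focusing nonlinear Schrödinger equation, except on the boundaries of the stability regions. Ling and Sun [11] obtained results of this kind in $H^2$ for the real modified KdV equation. For one family of periodic Hirota waves and a range of periods, Ling, Liu, Wang and Yang [10] bounded a conserved functional below by the fourth power of the distance to the family, which gives a square-root stability estimate. For potentials with simple periodic spectrum, Kappeler and Topalov [7, Lemma 7.2] proved a Lyapunov-type stability property of the isospectral set, without a rate.

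We prove an estimate with an explicit rate and no hypothesis on the datum. Let $\mathrm{Iso}(\varphi)$ be the set of potentials with the same Floquet discriminant as $\varphi$. Let $J$ be the size of the largest Jordan block of the periodic and antiperiodic Lax operators of $\varphi$. For every $\varphi\in L^2$ and all nearby data, Theorem 4.1 gives
$$\sup_{t\in\mathbb R}\ \mathrm{dist}\big(u(t),\mathrm{Iso}(\varphi)\big)\le C\,\|u(0)-\varphi\|^{1/J}.$$
The potential may have infinitely many gaps, multiple eigenvalues and linear instabilities. If it is finite-gap, the estimate also holds in $H^1$.

For the waves (1.2) we compute $J$ and give an explicit condition under which $\mathrm{Iso}(\varphi)$ is the orbit of the wave. Under that condition the exponent $1/J$ is optimal (Theorem 4.2). In particular, under perturbations with the period of $r$, the dnoidal waves and the cnoidal waves of modulus $k<k_*\approx0.9089$ satisfy a linear estimate. The cnoidal wave of modulus $k_*$ is stable with exponent exactly $\frac13$. The theorem of [5] is contained in the dnoidal case. We do not claim that $1/J$ is optimal for every $\varphi$.

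The proof does not use the Hessian of a Lyapunov functional. Eigenvalues move by $O(\delta^{1/J})$ under a perturbation of size $\delta$, as in finite dimensions [8], and are then conserved. The main step is a Lipschitz estimate for the periodic inverse problem which remains uniform when eigenvalues collide (Proposition 4.1). We obtain it by moving the eigenvalues back along a vector field whose size does not depend on their separation.

Several ingredients have precedents. Flows that move the branch points of a spectral curve appear in [4], and our field resembles the Schlesinger equations. The recovery of the potential follows the idea of Simon's $A$-function [12]. Correcting the energy by spectral invariants goes back to Lax [9]. The quadratic Lax matrix and the quasimomentum of an elliptic wave are known, and conditions of the type (3.4) occur in [1, 11].

Section 2 describes the Cauchy problem and its conserved spectrum. Section 3 analyzes the waves (1.2). The stability theorems are stated and proved in Section 4, and three auxiliary facts are verified in the Appendix.

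## 2. Cauchy problem

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the periodic $L^2$ and $H^1$ norms, and $\mathrm{dist}$, $\mathrm{dist}_1$ for the corresponding distances. Equation (1.1) is locally well posed in $H^s$ for $s>\frac32$ [5, Theorem 2.1], and its conservation laws [2] bound all Sobolev norms of integer order. Smooth data therefore give global smooth solutions, and "solution" will mean one of these. Our constants do not involve higher norms, so the estimates pass to limits of smooth solutions. Both $\|u\|$ and $\mathcal E(u)=\int_0^T(|u_x|^2-|u|^4)\,dx$ are conserved.

For a function of $\lambda\in\mathbb C$ put $B^*(\lambda)=\overline{B(\bar\lambda)}$, and set
$$\{A,B\}=\begin{pmatrix}-iA&B\\-B^*&iA\end{pmatrix},\qquad \sigma=\{1,0\},\qquad \langle X,Y\rangle=-\tfrac12\operatorname{tr}XY .$$
For traceless $X$ we have $\langle X,X\rangle=\det X$. On $su(2)$ this is the square of a Euclidean norm $|X|$. Equation (1.1) is the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, where
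$$U=\{\lambda,u\},\qquad V=\{4\lambda^3-2\lambda|u|^2+2\operatorname{Im}(\bar uu_x),\ 4\lambda^2u+2i\lambda u_x-u_{xx}-2|u|^2u\}. \tag{2.1}$$

For $u\in L^2$ let $\Psi(x,\lambda)$ solve $\Psi_x=U\Psi$, $\Psi(0)=I$. Define
$$M=\Psi(T),\qquad \Delta=\tfrac12\operatorname{tr}M,\qquad N=M-\Delta I,\qquad F=\det N=1-\Delta^2 .$$
The matrix $N(x,\lambda)=\Psi N\Psi^{-1}$ belongs to the translate $u(\cdot+x)$. It satisfies
$$N_x=[U,N],\qquad\text{and along solutions}\qquad N_t=[V,N]. \tag{2.2}$$
The discriminant $\Delta$ is conserved, and we put $\mathrm{Iso}(\varphi)=\{v\in L^2:\Delta_v=\Delta_\varphi\}$. Variation of constants gives
$$dM[h]=M\!\int_0^T\!\Psi^{-1}\{0,h\}\Psi\,dx,\quad d\Delta[h]=-\!\int_0^T\!\langle N,\{0,h\}\rangle dx,\quad \partial_\lambda\Delta=-\!\int_0^T\!\langle N,\sigma\rangle dx. \tag{2.3}$$

Let $PW$ be the Paley–Wiener space of entire functions of exponential type at most $T$ that lie in $L^2(\mathbb R)$. The $L^2$ norms on horizontal lines are equivalent on $PW$. Bounded sequences have weakly convergent subsequences, and these converge locally uniformly. Put
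$$D_n=\{|\lambda-n\pi/T|<\pi/4T\},\qquad \mathbb B_m=\{|\lambda|<(m+\tfrac12)\pi/T\}.$$
Every $G\in PW$ satisfies
$$|G(\lambda)|\le \frac{Ce^{T|\operatorname{Im}\lambda|}\|G\|_{PW}}{(1+|\operatorname{Im}\lambda|)^{1/2}},\qquad \sum_n\sup_{D_n}|G|^2\le C\|G\|_{PW}^2, \tag{2.4}$$
and $e^{-T|\operatorname{Im}\lambda|}G(\lambda)\to0$ as $\lambda\to\infty$.

Let $\mathcal N$ be the set of matrices $\sigma\sin\lambda T+G$, where $G$ has entries in $PW$ and $G(\mathbb R)\subset su(2)$. Let $\mathcal M$ be the set of matrices $\Delta I+N$ of determinant $1$, where $N\in\mathcal N$ and $\Delta-\cos\lambda T\in PW$ is real on $\mathbb R$. The map $u\mapsto M$ takes $L^2$ into $\mathcal M$ and is Lipschitz on bounded sets for the $PW$ norm. This follows by applying Plancherel's theorem to one variable in each term of the Picard series. For fixed $\lambda$ the map is smooth, with derivatives bounded on bounded sets.

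The next statement is the usual counting lemma (compare [3]).

**Lemma 2.1.** *Let $N\in\mathcal N$. There is $n_0$ such that $\det N$ has $4n_0+2$ zeros in $\mathbb B_{n_0}$, two zeros in each $D_n$ with $|n|>n_0$, and no others. One $n_0$ serves for a neighborhood of any compact subset of $\mathcal N$. The zeros can be labelled $\lambda_n,\bar\lambda_n$, $n\in\mathbb Z$, with $\operatorname{Im}\lambda_n\ge0$ and $\lambda_n-n\pi/T\to0$.*

**Proof.** Outside discs of any fixed small radius about the points $n\pi/T$ we have $|\sin\lambda T|\ge c\,e^{T|\operatorname{Im}\lambda|}$. There $\det N/\sin^2\lambda T\to1$, so Rouché's theorem gives the count. On the real axis $\det N=|N|^2$. Hence the zeros are symmetric, and the real ones have even order. $\Box$

All labellings below are of this kind. For a zero $\mu$ of $F_\varphi$, define
$$J(\mu)=\operatorname{ord}_\mu F_\varphi-\operatorname{ord}_\mu N_\varphi,\qquad J(\varphi)=\max_\mu J(\mu). \tag{2.5}$$
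Since $F=\det N$, we have $J(\mu)\ge\operatorname{ord}_\mu N_\varphi$, with equality for real $\mu$. Simple zeros and real double zeros have $J(\mu)=1$. Thus $J(\varphi)$ is finite, and it equals $1$ on a dense set of potentials [6].

The number $J(\mu)$ is the order of the pole of $(M\mp I)^{-1}$ at $\mu$. It is therefore the size of the largest Jordan block of $\sigma^{-1}(\partial_x-\{0,\varphi\})$ at that periodic or antiperiodic eigenvalue. Only the definition (2.5) will be used.

We call $\varphi$ *finite-gap* if $F_\varphi$ has finitely many nonreal zeros. Then $F_\varphi=f^2R$, where $R$ is the monic polynomial, of degree $2d$, with those zeros, and $f$ is entire and real on $\mathbb R$.

**Lemma 2.2.** *Let $\varphi$ be finite-gap.*

(i) *The elements $v$ of $\mathrm{Iso}(\varphi)$ are smooth and uniformly bounded. For a suitable sign of $f$, the matrix $P=N(x,\lambda;v)/f(\lambda)$ is a polynomial in $\lambda$ with leading term $\sigma\lambda^d$.*

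(ii) *There are real numbers $c_l,\zeta_l$ such that the conserved functional*
$$W(u)=\mathcal E(u)+\sum_{l=1}^dc_l\,\Delta_u(\zeta_l)$$
*is constant on $\mathrm{Iso}(\varphi)$ and has a critical point at each of its elements.*

**Proof.** Since $|N|^2=f^2R$ on $\mathbb R$ and $f$ has only real zeros, $P$ is entire. On the circles $\partial\mathbb B_m$ it is $O(|\lambda|^d)$. Letting $\lambda\to i\infty$ identifies the leading term.

The identity $|P|^2=R$ on $\mathbb R$ bounds the coefficients of $P$ uniformly in $x$ and $v$. The terms of degree $d$ in $P_x=[U,P]$ show that $v$ is the upper right entry of the coefficient of $\lambda^{d-1}$. Thus $v$ is uniformly bounded, and the same equation shows by induction that it is smooth.

Expand $P/\sqrt R=\{\sum A_l\lambda^{-l},\sum B_l\lambda^{-l}\}$ at infinity, with $A_0=1$ and $B_0=0$. This matrix has determinant $1$, and (2.2) gives $B_{l+1}=\frac i2B_l'+A_lv$. Hence $A_1=0$ and
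$$B_1=v,\qquad B_2=\tfrac i2v',\qquad A_2=-\tfrac12|v|^2,\qquad B_3=-\tfrac14(v''+2|v|^2v). \tag{2.6}$$
Also $2A_4=-A_2^2-|B_2|^2-2\operatorname{Re}(B_1\bar B_3)$, so $\int_0^TA_4\,dx=-\frac38\mathcal E(v)$. By the last formula in (2.3), this integral is determined by $\Delta$. Therefore $\mathcal E$ is constant on $\mathrm{Iso}(\varphi)$.

Fix distinct real $\zeta_1,\dots,\zeta_d$ at which $f\ne0$. The function $B_3$ is a real linear combination of the coefficients of $P_{12}$, a polynomial of degree less than $d$. By interpolation it is a real linear combination of the functions $N_{12}(x,\zeta_l)$, with coefficients independent of $v$. The gradient of $\mathcal E$ is $8B_3$, and by (2.3) the gradient of $\Delta(\zeta_l)$ is $-N_{12}(x,\zeta_l)$. This proves (ii). $\Box$

## 3. Periodic traveling-wave solutions

The profile in (1.2) satisfies $r'^2=c-ar^2-r^4$ for a constant $c$. Up to sign and translation, the nonconstant periodic profiles form two families. With $\alpha>0$, $0<k<1$ and the complete elliptic integrals $K(k)$, $E(k)$, they are as follows.

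1) *Dnoidal waves* ($a<0$, $-\frac14a^2<c<0$). Here $r=\alpha\,\mathrm{dn}(\alpha x,k)$ and $a=(k^2-2)\alpha^2$. The minimal period is $T_*=2K/\alpha$.

2) *Cnoidal waves* ($c>0$). Here $r=\alpha k\,\mathrm{cn}(\alpha x,k)$ and $a=(1-2k^2)\alpha^2$. The minimal period is $T_*=4K/\alpha$.

Take $T=jT_*$ with an integer $j\ge1$, and $\omega\in2\pi\mathbb Z/T$. Put
$$\varphi=e^{i\omega x}r,\qquad \mathcal O=\{e^{i\eta}\varphi(\cdot-\xi):\ \eta,\xi\in\mathbb R\}.$$
Define
$$P=\Big\{\lambda^2-\frac a4-\frac{r^2}2,\ \lambda r+\frac i2r'\Big\},\qquad R=\det P=\Big(\lambda^2-\frac a4\Big)^2+\frac c4, \tag{3.1}$$
$$\gamma=\frac a4+\frac1{2T}\int_0^Tr^2dx. \tag{3.2}$$
In both families $R$ has four simple nonreal zeros.

For cnoidal waves $\gamma=\alpha^2(2E-K)/4K$. Thus $\gamma\ge0$ exactly when $k\le k_*$, where $k_*$ is the unique root of $2E=K$. For these $k$ set
$$\Theta(k)=T_*\int_0^{\sqrt\gamma}\frac{\gamma-\lambda^2}{\sqrt{R(\lambda)}}\,d\lambda. \tag{3.3}$$
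We shall use the following condition:
$$\text{the wave is dnoidal and } j=1,\quad\text{or it is cnoidal, } k\le k_*\ \text{ and }\ \Theta(k)\ge\pi(1-1/j). \tag{3.4}$$

**Lemma 3.1.** *Every such $\varphi$ is finite-gap, and $0\le\Theta<\pi$.*

(i) *$J(\varphi)=1$ unless the wave is cnoidal, $k\le k_*$ and $j\Theta(k)\in\pi\mathbb Z$. In that case $J(\varphi)=2$ if $k<k_*$, and $J(\varphi)=3$ if $k=k_*$.*

(ii) *If (3.4) holds, then $\mathrm{Iso}(\varphi)=\mathcal O$.*

**Proof.** A diagonal gauge transformation gives $M(\lambda;e^{i\omega x}v)=\pm M(\lambda+\omega/2;v)$, so we may assume $\omega=0$.

The matrix $P$ is periodic and satisfies $P_x=[U,P]$, so it commutes with $N$. It never vanishes, because the zeros of $R$ are simple. Hence $N=s(\lambda)P$ with $s$ entire and real on $\mathbb R$. By (2.3),
$$F=s^2R,\qquad \partial_\lambda\Delta=-Ts(\lambda)(\lambda^2-\gamma). \tag{3.5}$$
On the real axis we can therefore write
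$$\Delta=\cos\theta,\qquad s\sqrt R=\sin\theta,\qquad \theta'=T(\lambda^2-\gamma)/\sqrt R. \tag{3.6}$$
Put $\ell=j$ for dnoidal waves and $\ell=2j$ for cnoidal waves. Appendix A shows that
$$\theta(0)\in\pi\ell+2\pi\mathbb Z,\qquad \theta(\lambda)-\lambda T\to\theta(0)\mp\pi\ell\quad(\lambda\to\pm\infty). \tag{3.7}$$

For dnoidal waves, denote the mean over a period by $\langle\cdot\rangle$. The profile equation gives
$$4\gamma=-\langle r''/r\rangle=-\langle r'^2/r^2\rangle<0.$$
Substituting $r'^2=c-ar^2-r^4$ gives $\langle r^2\rangle=-c\langle r^{-2}\rangle$. By Cauchy's inequality $\langle r^2\rangle^2>-c$. Thus $R>0$ whenever $\lambda^2$ is real and $\lambda^2\ge\gamma$. For cnoidal waves the same conclusion is immediate from $c>0$.

*Proof of (i).* At a zero $\mu$ of $F$, the order of $\partial_\lambda\Delta$ is $\operatorname{ord}_\mu F-1$. So (3.5) gives
$$J(\mu)=1+\operatorname{ord}_\mu(\lambda^2-\gamma).$$
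If $\gamma<0$, continue $\theta$ along the imaginary segments from $0$ to $\pm\sqrt\gamma$. There $R>0$ and $\operatorname{Im}\theta$ is strictly monotone, so $F(\pm\sqrt\gamma)\ne0$. If $\gamma\ge0$, then $F(\pm\sqrt\gamma)=\sin^2j\Theta$. This proves (i).

*Counting the zeros of $s$.* For large $m$, Lemma 2.1 and (3.5) show that $s$ has $2m-1$ zeros in $\mathbb B_m$. The real ones are the solutions of $\theta\in\pi\mathbb Z$. By (3.7), exactly $2m+1-2\ell$ multiples of $\pi$ lie between the values of $\theta$ at the ends of $\mathbb B_m\cap\mathbb R$.

If $\gamma<0$, each is attained once. If $\gamma\ge0$, those within distance $j\Theta$ of $\theta(0)$ are attained three times, counting multiplicity, and the others once. The number of nonreal zeros of $s$ is therefore
$$2(\ell-1)\quad\text{if }\gamma<0,\qquad\qquad 4\big(j-1-\lfloor j\Theta/\pi\rfloor\big)\quad\text{if }\gamma\ge0.$$
So $\varphi$ is finite-gap. Taking $j=1$ shows that $\Theta<\pi$. The number vanishes exactly when (3.4) holds.

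*Proof of (ii).* Under (3.4), the polynomial $R$ of Lemma 2.2 is the one in (3.1). Let $v\in\mathrm{Iso}(\varphi)$. By (2.6) and $\sqrt R=\lambda^2-\frac a4+O(\lambda^{-2})$, its polynomial matrix is
$$\Big\{\lambda^2-\tfrac a4-\tfrac12|v|^2,\ \lambda v+\tfrac i2v'\Big\}.$$
The absence of a $\lambda^{-1}$ term gives $v''+2|v|^2v+av=0$. Equating the determinant to $R$ gives $\operatorname{Im}(\bar vv')=0$ and $|v'|^2=c-a|v|^2-|v|^4$. Hence $v$ is a unimodular constant times a real solution with the same $a$ and $c$, so $v\in\mathcal O$. The reverse inclusion is clear. $\Box$

## 4. Stability

**1. Basic statements and reductions**

**Theorem 4.1.** *Let $\varphi\in L^2$ and $J=J(\varphi)$. There are $\delta_0,C>0$ such that every solution of (1.1) with $\delta=\|u(0)-\varphi\|\le\delta_0$ satisfies*
$$\mathrm{dist}\big(u(t),\mathrm{Iso}(\varphi)\big)\le C\delta^{1/J},\qquad t\in\mathbb R. \tag{4.1}$$
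*If $\varphi$ is finite-gap, then also*
$$\mathrm{dist}_1\big(u(t),\mathrm{Iso}(\varphi)\big)\le C\big(\delta^{1/J}+\|u(0)-\varphi\|_1\big),\qquad t\in\mathbb R. \tag{4.2}$$

**Theorem 4.2.** *Let $\varphi$ be a wave of Section 3 satisfying (3.4). Put $J=3$ for the cnoidal wave with $j=1$ and $k=k_*$. Put $J=2$ for cnoidal waves with $j\ge2$ and $\Theta(k)=\pi(1-1/j)$. Put $J=1$ in all other cases. For solutions starting sufficiently close to $\mathcal O$,*
$$\sup_{t\in\mathbb R}\mathrm{dist}(u(t),\mathcal O)\le C\,\mathrm{dist}(u(0),\mathcal O)^{1/J}, \tag{4.3}$$
*and the same holds with $\mathrm{dist}_1$ on both sides.*

*The exponent is optimal in both norms. Namely, there are a smooth periodic $h$ and $c_0>0$ such that, for all small $\delta>0$, the solution with $u(0)=\varphi+\delta h$ satisfies*
$$\sup_{0\le t\le\delta^{-1/J}}\mathrm{dist}(u(t),\mathcal O)\ge c_0\,\delta^{1/J}. \tag{4.4}$$

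The function $\Theta$ is continuous, with $\Theta(0+)=\pi$ (Appendix A) and $\Theta(k_*)=0$. So the exponent $\frac12$ occurs for every $j\ge2$. When (3.4) fails we assert nothing about $\mathcal O$, but Theorem 4.1 still applies. For example, the isospectral set of a dnoidal wave is stable with a linear estimate on every multiple of its period.

Both theorems rest on the following estimate for the inverse problem.

**Proposition 4.1.** *Let $\|w\|,\|\varphi\|\le\rho$. Let $\lambda_n$ and $\mu_n$ be the labelled zeros of $F_w$ and $F_\varphi$, and assume $|\lambda_n-n\pi/T|\le\rho$ for all $n$. Then*
$$\mathrm{dist}\big(w,\mathrm{Iso}(\varphi)\big)\le C(\rho)\Big(\|\lambda-\mu\|_{\ell^2}+\|\Delta_w-\Delta_\varphi\|_{PW}\Big). \tag{4.5}$$

Throughout, $T$ is fixed and constants may depend on it.

**2. Spectral analysis of nearby potentials**

**Lemma 4.1.** *Let $\mu_n$ be the labelled zeros of $F_\varphi$. If $\delta=\|u-\varphi\|$ is small, the zeros of $F_u$ can be labelled so that $\|\lambda-\mu\|_{\ell^2}\le C\delta^{1/J(\varphi)}$.*

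**Proof.** Put $G=N_u-N_\varphi$. Then $\|G\|_{PW}\le C\delta$ and
$$F_u=F_\varphi+2\langle N_\varphi,G\rangle+\det G. \tag{4.6}$$
Choose $n_0$ as in Lemma 2.1, and so large that $|\mu_n-n\pi/T|<\pi/8T$ for $|n|>n_0$.

Let $\mu\in\mathbb B_{n_0}$ be a zero of $F_\varphi$, and let $\nu=\operatorname{ord}_\mu N_\varphi$. Consider the circle about $\mu$ of radius $z=L\delta^{1/J(\mu)}\le1$, where $L\ge1$. Since $\nu\le J(\mu)$, we have $\delta\le z^\nu$. On this circle,
$$|F_u-F_\varphi|\le C\delta z^\nu=CL^{-J(\mu)}z^{\nu+J(\mu)},\qquad |F_\varphi|\ge c\,z^{\nu+J(\mu)}.$$
For a large fixed $L$, Rouché's theorem shows that $F_u$ and $F_\varphi$ have equally many zeros inside. This settles the indices $|n|\le n_0$.

Now let $|n|>n_0$. The function $F_\varphi/((\lambda-\mu_n)(\lambda-\bar\mu_n))$ has no zeros in $D_n$. By the maximum and minimum principles, its modulus there lies between two positive constants independent of $n$. In particular,
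$$|N_\varphi(\operatorname{Re}\mu_n)|=F_\varphi(\operatorname{Re}\mu_n)^{1/2}\le C\operatorname{Im}\mu_n.$$
Put $d_n=|\lambda_n-\mu_n|$ and $d_n'=|\lambda_n-\bar\mu_n|$, so that $d_n'\ge d_n$. Since $\partial_\lambda N_\varphi$ is bounded on the discs, $|N_\varphi(\lambda_n)|\le Cd_n'$. With $g_n=\sup_{D_n}|G|$, evaluating (4.6) at $\lambda_n$ gives
$$d_nd_n'\le C(g_nd_n'+g_n^2).$$
Hence $d_n\le Cg_n$, and (2.4) gives $\sum_{|n|>n_0}d_n^2\le C\delta^2$. $\Box$

**3. The estimate for the monodromy matrix**

**Lemma 4.2.** *Let $N,\hat N\in\mathcal N$, and let $\lambda_n$, $\mu_n$ be the labelled zeros of their determinants. Assume*
$$\|N-\sigma\sin\lambda T\|_{PW}\le\rho,\qquad |\lambda_n-n\pi/T|\le\rho,\qquad \chi:=\|\lambda-\mu\|_{\ell^2}\le1.$$
*Then there is $\tilde N\in\mathcal N$ with $\det\tilde N=\det\hat N$ and $\|\tilde N-N\|_{PW}\le C(\rho)\chi$.*

**Proof.** (a) *Moving finitely many simple zeros.* Fix $m$, and suppose that $\lambda_n$ is simple, hence nonreal, for $|n|\le m$. Take $b=(b_n)_{|n|\le m}$ with $\|b\|_{\ell^2}\le2$. Assume that for $0\le\tau\le1$ the points $\lambda_n+\tau b_n$ lie in the open upper half-plane, are distinct, and differ from all $\lambda_l$ with $|l|>m$.

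At a simple zero the matrix $Y=N(\lambda_n)$ is nonzero and nilpotent. Put
$$H_n=\frac{[Y,Y^\dagger]}{2\operatorname{tr}(YY^\dagger)},\qquad S_n(\lambda)=\frac{N(\lambda)-[H_n,N(\lambda)]}{\lambda-\lambda_n}.$$
In a unitary basis in which $Y$ is upper triangular, $H_n=\operatorname{diag}(\frac12,-\frac12)$. Thus $[H_n,Y]=Y$, and $H_n$ has norm $\frac12$ however small $Y$ is. It follows that $S_n$ is entire, with entries in $PW$. Moreover $\langle N,S_n\rangle=F/(\lambda-\lambda_n)$, where $F=\det N$.

Write $S^\#(\lambda)=-S(\bar\lambda)^\dagger$, and consider in $\mathcal N$ the equation
$$\frac{dN}{d\tau}=-\frac12\sum_{|n|\le m}\big(b_nS_n+(b_nS_n)^\#\big). \tag{4.7}$$
Here $\lambda_n$ and $H_n$ are regarded as functions of $N$. The right side is smooth as long as these zeros remain simple. Along a solution,
$$\frac{dF}{d\tau}=-F\sum_{|n|\le m}\Big(\frac{b_n}{\lambda-\lambda_n}+\frac{\bar b_n}{\lambda-\bar\lambda_n}\Big).$$
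Therefore $d\lambda_n/d\tau=b_n$, and $F/\prod_{|n|\le m}(\lambda-\lambda_n)(\lambda-\bar\lambda_n)$ does not depend on $\tau$.

On the line $\operatorname{Im}\lambda=-1$ we write
$$\sum b_nS_n=\Big(\sum\frac{b_n}{\lambda-\lambda_n}\Big)N-\Big[\sum\frac{b_nH_n}{\lambda-\lambda_n},\,N\Big].$$
Appendix B bounds both sums in $L^2$ of this line, and (2.4) bounds $N$ on it. We obtain
$$\|dN/d\tau\|_{PW}\le C(\rho)\,\|b\|_{\ell^2}\big(1+\|N-\sigma\sin\lambda T\|_{PW}\big).$$
By Gronwall's inequality the velocity is at most $C(\rho)\|b\|_{\ell^2}$. The solution thus has a limit at the end of any interval of existence in $[0,1]$. The moving zeros are still simple there, by the assumption on $b$. So the solution reaches $\tau=1$, and
$$\|N(1)-N(0)\|_{PW}\le C(\rho)\|b\|_{\ell^2}.$$
The constant depends neither on $m$ nor on the distances between the zeros.

(b) *Removing the assumptions.* Let $m$ be large. By Appendix C, $N$ is a limit of elements of $\mathcal N$ whose determinants have only simple zeros in $\mathbb B_m$. These zeros converge to those of $\det N$.

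For each approximant, a collision requires $b_n-b_l\in\mathbb R(\lambda_n-\lambda_l)$ for some $|n|\le m$ and $l\ne n$, where $b_l=0$ for $|l|>m$. This excludes only a null set of vectors $b$. We can therefore choose the endpoints $\lambda_n+b_n$ in the open upper half-plane and arbitrarily close to $\mu_n$.

Apply (a) and take a weak limit. This gives $N^{(m)}\in\mathcal N$ with $\|N^{(m)}-N\|_{PW}\le C(\rho)\chi$ and
$$\det N^{(m)}=\det N\prod_{|n|\le m}\frac{(\lambda-\mu_n)(\lambda-\bar\mu_n)}{(\lambda-\lambda_n)(\lambda-\bar\lambda_n)}.$$

(c) *Moving all zeros.* Let $\tilde N\in\mathcal N$ be a weak limit of a subsequence of $N^{(m)}$. It obeys the same bound. By Hurwitz's theorem, $\det\tilde N$ and $\det\hat N$ have the same zeros with the same multiplicities. By Hadamard's theorem their ratio is the exponential of an affine function. The ratio tends to $1$ as $\lambda\to i\infty$, so it is identically $1$. $\Box$

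**4. The estimate for the potential**

**Lemma 4.3.** *For each $\rho$ there are $\varepsilon_0,C>0$ with the following property. If $\|u\|\le\rho$, $\tilde M\in\mathcal M$ and $\|\tilde M-M_u\|_{PW}\le\varepsilon_0$, then $\tilde M=M_v$ for some $v\in L^2$ with $\|v-u\|\le C\|\tilde M-M_u\|_{PW}$.*

**Proof.** We work with potentials of norm at most $\rho_1=\rho+1$ and in a half-plane $\operatorname{Im}\lambda\ge\beta$, where $\beta=\beta(\rho)$ is large. Put $\|w\|_\beta=\|e^{-2\beta x}w\|$. Let $\|\cdot\|_*$ be $\pi^{-1/2}$ times the $L^2$ norm on $\operatorname{Im}\lambda=\beta$. Plancherel's theorem gives
$$\Big\|\int_0^Te^{2i\lambda y}w(y)\,dy\Big\|_*=\|w\|_\beta.$$

Let $(p,q)$ be the first row of $\Psi(T)\Psi(x)^{-1}$. The quotient $m_u=q/p$ satisfies a Riccati equation, whose integral form is
$$m_u(x,\lambda)=\int_x^Te^{2i\lambda(y-x)}\big(u+\bar u\,m_u^2\big)\,dy. \tag{4.8}$$
If $\beta>\rho_1^2$, a continuity argument starting at $x=T$ gives $|m_u|\le\rho_1\beta^{-1/2}<1$. Gronwall's inequality and Plancherel's theorem then give $\|m_u(x,\cdot)\|_*\le C$, with $C$ independent of $\beta$.

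For two potentials put $w=u-v$ and $D=e^{2i\lambda x}(m_u-m_v)$. By (4.8),
$$D(x)=\int_x^Te^{2i\lambda y}w\,dy+\int_x^Te^{2i\lambda y}\bar w\,m_u^2\,dy+\int_x^T\bar v\,(m_u+m_v)D\,dy.$$
The last two terms have $*$-norm at most $C\beta^{-1/2}(\|w\|_\beta+\sup_y\|D(y)\|_*)$. For large $\beta$ it follows that
$$\Big\|m_u(0)-m_v(0)-\int_0^Te^{2i\lambda y}w\,dy\Big\|_*\le\tfrac12\|w\|_\beta. \tag{4.9}$$

Any $g$ with $\|g\|_*<\infty$ can be written as $\int_{\mathbb R}e^{2i\lambda y}\hat g(y)\,dy$. Put $\Pi g=\hat g|_{[0,T]}$, so that $\|\Pi g\|_\beta\le\|g\|_*$. By (4.9), the map $v\mapsto v-\Pi m_v(0)$ is $\frac12$-Lipschitz for $\|\cdot\|_\beta$ on the ball $\|v\|\le\rho_1$.

Let $(\tilde p,\tilde q)$ be the first row of $\tilde M$, and take $\varepsilon_0\le1$. By (2.4), after increasing $\beta$, we have $|e^{i\lambda T}\tilde p-1|\le\frac12$ in the half-plane. The same holds for the first entry of every $M_v$ in question. Hence $\tilde m=\tilde q/\tilde p$ and $m_v(0)$ lie in the Hardy space $\mathcal H^2$ of the half-plane, and
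$$\|\tilde m-m_u(0)\|_*\le C\|\tilde M-M_u\|_{PW}.$$
For small $\varepsilon_0$, the contraction principle gives $v$ with $\Pi m_v(0)=\Pi\tilde m$ and $\|v-u\|_\beta\le2\|\tilde m-m_u(0)\|_*$. This is the required bound.

It remains to show that $M_v=\tilde M$. Now let $(p,q)$ be the first row of $M_v$. The first row of $\tilde MM_v^{-1}$ consists of
$$X=\tilde pp^*+\tilde qq^*,\qquad Y=\tilde qp-\tilde pq=\tilde pp\,\big(\tilde m-m_v(0)\big).$$
The Fourier density of $\tilde m-m_v(0)$ is supported in $[T,\infty)$, so $Y\in\mathcal H^2$. Since both determinants equal $1$,
$$X=\frac{\tilde p+q^*Y}{p},\qquad X^*=\frac{p-\tilde q^*Y}{\tilde p}.$$
Thus $X$ and $X^*$ are bounded for $\operatorname{Im}\lambda\ge\beta+1$, and $X\to1$ as $\lambda\to i\infty$. The entire function $X$ is also bounded on horizontal strips. By Liouville's theorem $X=1$. Finally, $XX^*+YY^*=1$ gives $Y=0$. $\Box$

**Proof of Proposition 4.1.** We may assume that the bracket in (4.5) is small, since the left side is at most $2\rho$. Apply Lemma 4.2 to $N_w$ and $N_\varphi$, and put $\tilde M=\Delta_\varphi I+\tilde N$. Then $\det\tilde M=\Delta_\varphi^2+F_\varphi=1$, so $\tilde M\in\mathcal M$. Its distance from $M_w$ is at most a constant times the bracket in (4.5). Lemma 4.3 gives $v$ with $M_v=\tilde M$, hence $v\in\mathrm{Iso}(\varphi)$, at the required distance from $w$. $\Box$

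**5. Proof of Theorem 4.1**

The potential $u(t)$ has the same norm and discriminant as $u(0)$. By Lemma 4.1, the zeros of $F_{u(t)}$ are within $C\delta^{1/J}$ of those of $F_\varphi$ in $\ell^2$. Also $\|\Delta_{u(t)}-\Delta_\varphi\|_{PW}\le C\delta$. Proposition 4.1, with $\rho$ depending only on $\varphi$, gives (4.1).

Let $\varphi$ be finite-gap, $v\in\mathrm{Iso}(\varphi)$ and $\|h\|\le1$. By Lemma 2.2 and Taylor's formula,
$$W(v+h)-W(\varphi)=\|h_x\|^2+O\big(\|h\|^2+\|h\|_{L^4}^4\big),$$
uniformly in $v$. Since $\|h\|_{L^4}^4\le C\|h\|^3\|h\|_1$, we get
$$\tfrac12\|h_x\|^2-C\|h\|^2\le W(v+h)-W(\varphi)\le C\|h\|_1^2.$$
Use the lower bound at time $t$, the upper bound at time $0$, and the conservation of $W$. For any $v\in\mathrm{Iso}(\varphi)$ with $\|u(t)-v\|\le1$, this gives
$$\|u(t)-v\|_1\le C\big(\|u(t)-v\|+\|u(0)-\varphi\|_1\big). \tag{4.10}$$
Together with (4.1), this proves (4.2). $\Box$

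**Remark.** Only the conservation of $\Delta$, $\|u\|$ and $\mathcal E$ was used. Theorem 4.1 therefore holds for the focusing nonlinear Schrödinger and Hirota equations as well.

**6. Proof of Theorem 4.2**

The upper bounds follow from Theorem 4.1, Lemma 3.1 and the invariance of (1.1) under phase rotations and translations. For $J=1$, (4.4) holds at $t=0$ with $h=\varphi$, because the norm is constant on $\mathcal O$. Assume from now on that $J\ge2$. The wave is then cnoidal and $\gamma\ge0$.

*The choice of an eigenvalue.* Put $\Omega(\zeta)=(4\zeta-6\omega)\sqrt{R(\zeta)}$. Since $R$ is even and $\gamma>a/4$,
$$\Omega'(\sqrt\gamma)+\Omega'(-\sqrt\gamma)=8\Big(\sqrt R+\frac{2\gamma(\gamma-a/4)}{\sqrt R}\Big)\Big|_{\zeta=\sqrt\gamma}>0.$$
Choose $\zeta_0=\pm\sqrt\gamma$ with $\Omega'(\zeta_0)\ne0$. Put $\mu=\zeta_0-\omega/2$ and $\kappa=\Omega'(\zeta_0)/\sqrt{R(\zeta_0)}$.

For $v=e^{i(\omega x+\eta)}r(x-\xi)\in\mathcal O$ and $\zeta=\lambda+\omega/2$, set
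$$P_v=\Big\{\zeta^2-\tfrac a4-\tfrac12r^2,\ e^{i(\omega x+\eta)}\big(\zeta r+\tfrac i2r'\big)\Big\},$$
where $r$ is evaluated at $x-\xi$. By Section 3, there is a real $s_0\ne0$, independent of $v$, such that
$$N(x,\lambda;v)=\big(s_0(\lambda-\mu)^J+O(|\lambda-\mu|^{J+1})\big)P_v(x,\lambda). \tag{4.11}$$
In particular $M_v(\mu)=\pm I$.

*An averaging identity.* We claim that, for $v\in\mathcal O$ and $\lambda=\mu$,
$$\frac1T\int_0^T\Psi^{-1}V_\lambda\Psi\,dx=\kappa P_v(0,\mu). \tag{4.12}$$
Substitution in (2.1) gives
$$V=(4\zeta-6\omega)P_v+(a+3\omega^2)U+(\omega^3-a\omega)\sigma.$$
Hence
$$\langle V_\lambda,P_v\rangle=4R+(2\zeta-3\omega)R'+(a+3\omega^2)\big(\zeta^2-\tfrac a4-\tfrac12r^2\big).$$
At $\zeta_0$ the mean of this expression is $\kappa R$. So the two sides of (4.12) have the same component along $P_v(0,\mu)$.

To see that they are parallel, put $\phi=\pi+\omega T_*/2$ and $\Gamma=\operatorname{diag}(e^{i\phi/2},e^{-i\phi/2})$. Translation by $T_*/2$ conjugates $U$, $V$ and $P_v$ by $\Gamma$. Thus
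$$\Psi(x+T_*/2)=\Gamma\Psi(x)\hat M,\qquad \hat M=\Gamma^{-1}\Psi(T_*/2)\in SU(2).$$
The integrand in (4.12) is $T$-periodic, so both sides commute with $\hat M$. The matrix $-\hat M^2$ is the monodromy of $e^{i\eta}r(\cdot-\xi)$ over $[0,T_*]$ at $\zeta_0$. By (3.6) and (3.7), its half-trace is $\cos\Theta\ne-1$. Therefore $\hat M\ne\pm I$, and its centralizer in $su(2)$ is a line. This proves (4.12).

*The perturbation.* Write $P_0=P_\varphi(0,\mu)$. By (2.3), the derivative of $N(\mu)$ at $\varphi$ in the direction $h$ is
$$X_0=\pm\int_0^T\Psi^{-1}\{0,h\}\Psi\,dx.$$
Letting $h$ concentrate near $x=0$, we can approximate any off-diagonal element of $su(2)$. We may therefore fix a smooth $h$ for which $X_0$ is not parallel to $P_0$.

Let $u(0)=\varphi+\delta h$ and $\epsilon=\delta^{1/J}$. Let $g(x,t)\in SU(2)$ solve both Lax equations for $u$ at $\lambda=\mu$, with $g(0,0)=I$. Define
$$Z_l=\frac{\epsilon^{l-J}}{l!}\,g^{-1}\,\partial_\lambda^lN(x,\mu;u(t))\,g,\qquad 0\le l\le J,\qquad Z_{-1}=0.$$
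For real $\lambda$ with $|\lambda-\mu|\le\epsilon$, conservation of $F=|N|^2$ and (4.11) give $|N(x,\lambda;u(t))|\le C\epsilon^J$. The derivatives of $N$ in $\lambda$ are uniformly bounded. So its Taylor polynomial of degree $J$ is $O(\epsilon^J)$ on that interval, and all the $Z_l$ are uniformly bounded.

The solution is bounded in $H^1$. Differentiating (2.2) in $\lambda$ therefore gives
$$\partial_xZ_l=O(\epsilon),\qquad \partial_tZ_l=\epsilon\,[g^{-1}V_\lambda g,Z_{l-1}]+O(\epsilon^2).$$
Let $\bar Z_l$ and $\Lambda$ be the means over $[0,T]$ of $Z_l$ and $g^{-1}V_\lambda g$, and put $\tau=\epsilon t$. Then $\Lambda$ is bounded and
$$\frac{d\bar Z_l}{d\tau}=[\Lambda,\bar Z_{l-1}]+O(\epsilon). \tag{4.13}$$
At $\tau=0$, up to errors $o(1)$, we have $\bar Z_0=X_0$, $\bar Z_J=s_0P_0$, and $\bar Z_l=0$ for $0<l<J$.

Suppose that (4.4) fails. Then along a sequence $\delta\to0$ there are $v(t)\in\mathcal O$ with $\|u(t)-v(t)\|=o(\epsilon)$, uniformly for $0\le\tau\le1$. By (4.10), also $\|u(t)-v(t)\|_1\to0$. We have $g(x,t)=\Psi(x,\mu;u(t))g(0,t)$. Comparing $u(t)$ with $v(t)$ in (4.11) and (4.12), we obtain
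$$\bar Z_{J-1}=o(1),\qquad \Lambda=(\kappa/s_0)\bar Z_J+o(1),$$
uniformly for $0\le\tau\le1$.

Equation (4.13) with $l=J$ now shows that $\bar Z_J$ is constant up to $o(1)$. Hence $\Lambda=\kappa P_0+o(1)$. Integrating (4.13) successively for $l=0,\dots,J-1$ gives, at $\tau=1$,
$$\bar Z_{J-1}=\frac{\kappa^{J-1}}{(J-1)!}\,(\operatorname{ad}P_0)^{J-1}X_0+o(1).$$
The main term is nonzero, because $\operatorname{ad}P_0$ is invertible on the plane orthogonal to $P_0$. This contradicts $\bar Z_{J-1}=o(1)$ and proves (4.4). $\Box$

## 5. Appendix

**A. Proof of (3.7).** As $\lambda\to\pm\infty$ we have $\cos\theta=\cos\lambda T+o(1)$ and $\sin\theta=\sin\lambda T+o(1)$. So $\theta-\lambda T$ tends to multiples of $2\pi$. Since $\theta'$ is even, the two limits are $\theta(0)\pm\frac12\mathcal I$, where
$$\mathcal I=T\int_{\mathbb R}\Big(\frac{\lambda^2-\gamma}{\sqrt R}-1\Big)d\lambda\in2\pi\mathbb Z.$$
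It suffices to show that $\mathcal I=-2\pi\ell$, and we may take $j=1$.

By (3.1) and (3.2), $|\lambda^2-\gamma|\le\sqrt R$ on $\mathbb R$. The integrand is also $O(\lambda^{-2})$, uniformly for bounded $a$ and $c$. Hence $\mathcal I$ is continuous, and so constant, on each family. We compute it by dominated convergence.

For dnoidal waves take $a=-2$ and $c\downarrow-1$. Then $T\to\pi$, and the integrand tends to $|\lambda|(\lambda^2+1)^{-1/2}-1$. So $\mathcal I=-2\pi$.

For cnoidal waves take $a=1$ and $c\downarrow0$. Then $T\to2\pi$, and the integrand tends to $\operatorname{sgn}(\lambda^2-\frac14)-1$. So $\mathcal I=-4\pi$. The same limit in (3.3) gives $\Theta(0+)=\pi$.

**B. The estimate for sums of simple fractions.** Let $\operatorname{Im}\lambda_n\ge0$ and $|\lambda_n-n\pi/T|\le\rho$. We claim that
$$\Big\|\sum_n\frac{b_n}{\lambda-\lambda_n}\Big\|_{L^2(\mathbb R-i)}\le C(\rho)\|b\|_{\ell^2}.$$
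Replacing $\lambda_n$ by $n\pi/T$ changes the kernel by $O((1+|\lambda-n\pi/T|)^{-2})$. Schur's test bounds this contribution. For the remaining sum,
$$\sum_n\frac{b_n}{\lambda-n\pi/T}=i\int_0^\infty e^{-i\lambda y}\sum_nb_ne^{in\pi y/T}\,dy,\qquad |e^{-i\lambda y}|=e^{-y}.$$
The theorems of Plancherel and Parseval give the claim. Matrix coefficients are treated entry by entry.

**C. Approximation by simple zeros.** For small $\varepsilon>0$ put
$$N^\circ=\Big\{\sin\lambda T,\ \frac{\varepsilon\cos\lambda T}{\lambda-\pi/2T}\Big\}\in\mathcal N.$$
By Rouché's theorem, $\det N^\circ$ has two zeros in each $D_n$ and no others. It is positive on $\mathbb R$, so all its zeros are simple.

Given $N\in\mathcal N$, take $m$ so large that Lemma 2.1 holds with $n_0=m$ on the segment $(1-y)N+yN^\circ$, $0\le y\le1$. The power sums of the zeros in $\mathbb B_m$ are contour integrals over $\partial\mathbb B_m$, so they are real-analytic in $y$. The same is then true of the discriminant of the monic polynomial with these zeros. This discriminant is nonzero at $y=1$, and hence for all small $y>0$.
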